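\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[The least Korn constant]{On the least constant in Korn's second inequality and extremal fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The optimal constant in Korn's second inequality is at least $4$ on every bounded Lipschitz domain, and the disk has constant $4$. We decide whether this bound is sharp in dimension $N\ge3$: it is not sharp in any fixed dimension, but it is sharp in the limit $N\to\infty$. More precisely, the infimum of the Korn constant over all domains of $\R^N$ lies between $4+c/N$ and $4+C/\sqrt N$. Since $4$ also bounds the level at which compactness is lost, we deduce that the Korn constant of every bounded $C^1$ domain is attained.
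\end{abstract}

\maketitle

\section{Introduction}

Korn's second inequality \cite{Korn,Friedrichs} asserts that
\begin{equation}\label{korn}
\min_{A=-A^T}\int_\Omega|\nabla u-A|^2dx\le K\int_\Omega|e(u)|^2dx,\qquad e(u)=\frac{\nabla u+\nabla u^T}{2},
\end{equation}
for all $u\in H^1(\Omega;\R^N)$. Here $\Omega\subset\R^N$ is a \emph{domain}, by which we always mean a bounded connected open set with Lipschitz boundary. The least admissible constant $K(\Omega)$ is invariant under similarities, so it depends only on the shape of $\Omega$.

Following work of Bernstein and Toupin \cite{BT}, Payne and Weinberger \cite{PW} showed that $K=4$ for the disk and $K=56/13$ for the ball of $\R^3$. The associated eigenvalue problem and its dependence on the domain were studied by Dafermos \cite{Dafermos}, Horgan and Knowles \cite{HK} and Horgan and Payne \cite{HP}; see the survey \cite{Horgan}. The classical lower bound, whose proof is recalled in Section~\ref{sec-lower}, is
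\begin{equation}\label{four}
K(\Omega)\ge4 .
\end{equation}
Thus the extremal problem
\begin{equation}\label{KN}
\K_N=\inf\{K(\Omega):\ \Omega\subset\R^N\text{ a domain}\}
\end{equation}
has the value $\K_2=4$.

For $N\ge3$ the available evidence points in two directions. For the closely related constant of the divergence equation, balls are optimal and the least value is $N$, by results of Gazzola, Grunau and Sperone \cite{GGS} (see Wheeler \cite{Wheeler} for uniqueness). The Korn constant of the ball is likewise unbounded in $N$ (Remark~\ref{rem-ball}). On the other hand, Carrapatoso, Dolbeault, H\'erau, Mischler and Mouhot \cite{CDHMM} proved that the Korn constant of the Gaussian measure equals $4$ in every dimension. Hence \eqref{four} cannot be improved by an argument that applies equally to all measures.

We ask whether \eqref{four} is sharp for domains, and whether $K(\Omega)$ is attained. We know of no published answer to either question for $N\ge3$. Our first result is a gap that is uniform over all domains.

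\begin{theorem}[Fixed dimension]\label{thm-lower}
There is an absolute constant $c>0$ such that
\[
K(\Omega)\ge4+\frac cN
\]
for every $N\ge3$ and every domain $\Omega\subset\R^N$.
\end{theorem}

In particular $\K_3>4$. No bound on the Lipschitz character or on the topology of $\Omega$ is assumed. The second result shows that the gap closes as the dimension grows.

\begin{theorem}[Large dimension]\label{thm-upper}
There is an absolute constant $C$ such that, for every $N\ge3$, some smooth simply connected domain $\Omega\subset\R^N$ satisfies
\[
K(\Omega)\le4+\frac{C}{\sqrt N}.
\]
Consequently $\lim_{N\to\infty}\K_N=4$.
\end{theorem}

The domain is a ball with finitely many spherical cavities of widely separated sizes. The two theorems do not give the value of $\K_N$, and they leave the exact order of $\K_N-4$ undetermined between $N^{-1}$ and $N^{-1/2}$. For large $N$ one may take $c=1/100$. In the remaining dimensions our constant comes from a compactness argument.

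Concerning extremals, we prove the following.

\begin{theorem}\label{thm-extremal}
Let $N\ge3$ and let $\Omega$ be a domain of class $C^1$. Then equality holds in \eqref{korn}, with $K=K(\Omega)$, for some $u$ with $e(u)\not\equiv0$. Moreover, every maximizing sequence with $\|e(u_j)\|_{L^2}=1$ is precompact in $H^1$ modulo infinitesimal rigid motions.
\end{theorem}

For fields tangent to the boundary, Lewicka and M\"uller \cite{LM} showed that the Korn constant is attained whenever it exceeds the constant of the whole space. We follow their scheme. Without boundary conditions the threshold is the half-space constant $4$, and Theorem~\ref{thm-lower} shows that it is always exceeded.

Section~\ref{sec-prelim} collects explicit solutions of the Lam\'e system and their consequences. Theorem~\ref{thm-lower} is proved in Section~\ref{sec-lower}, Theorem~\ref{thm-upper} in Section~\ref{sec-upper}, and Theorem~\ref{thm-extremal} in Section~\ref{sec-extremal}.

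\section{Notation and preliminary results}\label{sec-prelim}

From now on $N\ge3$, $m=N-2$ and $r=|x|$. We denote by $B_t$ the ball of radius $t$ about the origin, and set $B=B_1$ and $S=\partial B$. Our conventions are $(\nabla u)_{ij}=\partial_ju_i$ and $(a\otimes b)_{ij}=a_ib_j$. The symmetric and skew parts of a matrix $F$ are $F^s$ and $F^a$, and $\omega(u)=(\nabla u)^a$. The space $\dot H^1(\R^N)$ is the completion of $C_c^\infty(\R^N)$ under $\|\nabla u\|_{L^2}$.

For $k>2$ put
\[
\sigma_k(F)=kF^s-F,\qquad W_k(F)=\sigma_k(F):F=(k-1)|F^s|^2-|F^a|^2 .
\]
Then
\begin{equation}\label{W}
W_4(F)=|F|^2+2\tr F^2,\qquad W_k(F)=\frac k4W_4(F)+\frac{k-4}4|F|^2 .
\end{equation}
We write $Q_k(u,v)=\int\sigma_k(\nabla u):\nabla v$ and $Q_k(u)=Q_k(u,u)$, where the region of integration will be clear from the context. If $u$ has zero trace, then
\[
2Q_k(u)=(k-2)\|\nabla u\|_{L^2}^2+k\|\dv u\|_{L^2}^2 .
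\]
So the Dirichlet problem is uniquely solvable for the elliptic system
\begin{equation}\label{lame}
2\dv\sigma_k(\nabla u)=(k-2)\Delta u+k\nabla\dv u=0 .
\end{equation}

A \emph{weight} is a positive continuous function $\theta$ on $\overline\Omega$. We denote by $K(\Omega,\theta)$ the best constant in \eqref{korn} when $dx$ is replaced by $\theta\,dx$. Thus $K(\Omega,\theta)\le k$ if and only if
\[
\int_\Omega\theta\,W_k(\nabla u)\ge0\quad\text{whenever}\quad\int_\Omega\theta\,\omega(u)=0 .
\]

We use the standard orthogonal basis of $L^2(S;\R^N)$ given by vector spherical harmonics. It consists of the fields $Yx$ and $\nabla_SY$, where $Y$ is a scalar spherical harmonic, and of the traces of toroidal fields. A field $Z$ is \emph{toroidal of degree $n$} if it is harmonic away from the origin, homogeneous of degree $n$, and $x\cdot Z=\dv Z=0$. The same traces are obtained from the degrees $n\ge1$ and from the degrees $n\le-m-1$.

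The next computation is of the kind used in \cite{PW}.

\begin{lemma}\label{lem-modes}
Let $n$ be an integer with $n\ge0$ or $n\le-m$. Let $H$ be harmonic on $\R^N\setminus\{0\}$ and homogeneous of degree $n$, and let $Z$ be toroidal of degree $n$. Set
\begin{gather*}
D_n=(k-2)(2n+m)+kn,\qquad t_n=\frac{k(2n+N)(n+m)}{2D_n},\\
U_H=r^2\nabla H-(2n+m)Hx+t_n(r^2-1)\nabla H .
\end{gather*}
Then $u=\nabla H$, $u=Z$ and $u=U_H$ solve \eqref{lame}. They satisfy $\sigma_k(\nabla u)x=\Lambda u$ on $S$, where $\Lambda$ equals, respectively, $(k-1)(n-1)$, $\frac12((k-2)n-k)$ and
\[
\Lambda_n=\frac{(k-1)\big[(k-4)(n^2+n+m)-2m(n-1)\big]}{D_n}.
\]
\end{lemma}

\begin{proof}
We have $2\sigma_k(F)=(k-2)F+kF^T$. The claim for $Z$ follows from $(\nabla Z)x=nZ$ and $(\nabla Z)^Tx=-Z$. For $u=(a+br^2)\nabla H+cHx$, Euler's identity gives
\[
\Delta u=2\big((2n+m)b+c\big)\nabla H,\qquad \dv u=\big(2nb+(n+N)c\big)H,
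\]
and, on $S$,
\begin{align*}
2\sigma_k(\nabla u)x={}&\big[2(k-1)(n-1)a+2(kn-n-1)b+kc\big]\nabla H\\
&+\big[2knb+(k(n+2)-2n-2)c\big]Hx .
\end{align*}
Insert $(a,b,c)=(1,0,0)$ and $(a,b,c)=(-t_n,1+t_n,-2n-m)$. In the second case the right side is $[2(k-2)t_n-2(n+1)-km]\,U_H=2\Lambda_nU_H$.
\end{proof}

\begin{lemma}\label{lem-ext}
Let $E$ be the exterior of a ball or a half-space. Then $\int_EW_4(\nabla u)\ge0$ for all $u\in\dot H^1(\R^N;\R^N)$.
\end{lemma}

\begin{proof}
Let $E=\R^N\setminus\overline B$ and $k=4$. If $Y$ has degree $j$ and $H=r^nY$ with $n=-m-j$, then on $S$
\[
\nabla H=\nabla_SY+nYx,\qquad U_H=\nabla_SY+jYx .
\]
These traces are orthogonal. Hence the traces of $\nabla H$ for $n\le-m$, together with those of $U_H$ and $Z$ for $n\le-m-1$, form an orthogonal basis.

All these fields are $O(r^{-m})$ at infinity, with gradients $O(r^{-m-1})$. Each has $\Lambda<0$; for $U_H$ this holds because $D_n<0$. For a finite linear combination $v$ of them, integration by parts gives
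\[
Q_4(v)=-\int_S\sigma_4(\nabla v)x\cdot v\ge0 .
\]
If $u=v$ on $S$, then $Q_4(u)=Q_4(v)+Q_4(u-v)\ge0$. The general case follows by density. For the half-space, fix $u\in C_c^\infty$ and let the radius of the ball tend to infinity.
\end{proof}

\begin{lemma}\label{lem-garding}
Let $\Omega$ be a $C^1$ domain, $\theta$ a weight and $k\ge4$. If $v_j\rightharpoonup0$ in $H^1(\Omega;\R^N)$, then
\[
\int_\Omega\theta\,W_k(\nabla v_j)\ge\frac{k-4}{4}\int_\Omega\theta|\nabla v_j|^2-o(1).
\]
\end{lemma}

\begin{proof}
By \eqref{W} we may assume $k=4$. Given $\delta>0$, choose finitely many smooth functions $\chi_i$ with $\sum\chi_i^2=1$ on $\overline\Omega$ and with small supports. We require that $\theta$ vary by a factor of at most $1+\delta$ on each support. We also require that, near each support, $\Omega$ be mapped onto a relatively open piece of a half-space by a $C^1$ diffeomorphism whose differential is within $\delta$ of the identity.

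Changing variables and applying Lemma~\ref{lem-ext}, we find
\[
\int_\Omega\theta\,W_4(\nabla(\chi_iv_j))\ge-C_N\delta\int_\Omega\theta|\nabla(\chi_iv_j)|^2 .
\]
Since $v_j\to0$ in $L^2$, the terms containing $\nabla\chi_i$ tend to zero. Sum over $i$, let $j\to\infty$, and then let $\delta\to0$.
\end{proof}

\begin{lemma}\label{lem-shell}
Let $D$ be a ball or a spherical shell. Then \eqref{korn} with $K=4$ fails on $D$ for some polynomial field.
\end{lemma}

\begin{proof}
We may assume $D=\{a<r<1\}$ with $0\le a<1$. Take $k=4$ and $H=r^nY$ with $\|Y\|_{L^2(S)}=1$ and $n\ge2$. The entries of $\omega(U_H)$ are multiples of $x_j\partial_iH-x_i\partial_jH$, so their mean over $D$ vanishes.

We have $\int_BW_4(\nabla U_H)=\Lambda_n\|U_H\|_{L^2(S)}^2$, where $\|U_H\|_{L^2(S)}\ge1$ and $\Lambda_n\to-3m/4$ as $n\to\infty$. The integral over $B_a$ tends to zero exponentially. Hence $\int_DW_4(\nabla U_H)<0$ for large $n$.
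\end{proof}

\begin{remark}\label{rem-ball}
Choosing $k$ so that $\Lambda_n=0$ shows in the same way that
\[
K(B)\ge4+\frac{2m(n-1)}{n^2+n+m},\qquad n\ge1 .
\]
For $N=n=3$ the right side is $56/13$. For $n\sim\sqrt N$ it is asymptotic to $\sqrt N$.
\end{remark}

\section{A uniform gap in Korn's inequality}\label{sec-lower}

We prove Theorem~\ref{thm-lower} in three steps. Let $\Omega$ have its barycenter at the origin, and write
\[
k=K(\Omega)=4+\varepsilon,\qquad M=\int_\Omega r^2=R^2|\Omega|,\qquad |\Omega|=|B_\varrho| .
\]
We may assume $\varepsilon\le1/12$. Comparison with $B_\varrho$ gives $R^2\ge\frac N{N+2}\varrho^2$. Consider the Helmholtz decomposition in $L^2(\R^N;\R^N)$,
\begin{equation}\label{helm}
\mathbf 1_\Omega\,x=\nabla\psi+h,\qquad \psi\in\dot H^1(\R^N),\quad \dv h=0 .
\end{equation}

\medskip
\noindent\textbf{Step 1: Quadratic fields.} We claim that $\varepsilon\ge0$ and
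\begin{equation}\label{step1}
\sup_{|a|=1}\int_\Omega(a\cdot x)^2\le\frac38M,\qquad \|h\|_{L^2(\R^N)}^2\le\varepsilon NM .
\end{equation}
The argument uses the fact that almost extremal quadratic fields almost solve the Euler--Lagrange equation. Courtade and Fathi \cite{CF} use this principle for the Poincar\'e--Korn inequality. Our test fields are potentials of the characteristic function, as in the Hashin--Shtrikman bounds \cite{HS}.

For $|a|=1$ let $u_a=r^2a-(a\cdot x)x$. Then
\[
\nabla u_a=2a\otimes x-x\otimes a-(a\cdot x)I,
\]
which has mean zero, so $Q_k(u_a)\ge0$. Moreover
\begin{gather*}
\sigma_4(\nabla u_a)=3\big(x\otimes a-(a\cdot x)I\big),\qquad W_4(\nabla u_a)=3\big(N(a\cdot x)^2-r^2\big),\\
|e(u_a)|^2=\tfrac12r^2+(N-\tfrac32)(a\cdot x)^2 .
\end{gather*}
Summing over any orthonormal basis $(a_j)$, we get
\begin{equation}\label{sumQ}
\sum_jQ_k(u_{a_j})=\varepsilon E,\qquad E=\sum_j\|e(u_{a_j})\|_{L^2(\Omega)}^2=\tfrac32(N-1)M .
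\end{equation}
Hence $\varepsilon\ge0$, which is \eqref{four}. Also $Q_4(u_a)\le Q_k(u_a)\le\varepsilon E$, and so
\[
\int_\Omega(a\cdot x)^2\le\Big(\frac1N+\frac\varepsilon2\Big)M\le\frac38M .
\]

Next let $V_{ij}=\Delta^{-1}(\partial_jh_i-\partial_ih_j)\in\dot H^1(\R^N)$. The matrix $V$ is skew, $\sum_j\partial_jV_{ij}=h_i$, and $\|\nabla V\|_{L^2}^2=2\|h\|_{L^2}^2$ by Plancherel's theorem. Let $v_j$ be the $j$th column of $V$, and let $(a_j)$ be the standard basis. Then
\[
\sum_jQ_4(u_{a_j},v_j)=3\sum_{i,j}\int_\Omega(x_i\partial_j-x_j\partial_i)V_{ij}=6\int_\Omega x\cdot h=6\|h\|_{L^2}^2 .
\]
Since $\omega(u_{a_j})$ has mean zero, $Q_k(u_{a_j},v_j)$ does not change when an infinitesimal rotation is subtracted from $v_j$. We may therefore apply the Cauchy--Schwarz inequality for $Q_k$, which is nonnegative on fields with zero mean rotation. Using \eqref{sumQ}, the bound $Q_k(v)\le5\|e(v)\|_{L^2}^2$ and the identity $Q_4(u,v)=Q_k(u,v)-\varepsilon\int e(u):e(v)$, we obtain
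\[
6\|h\|_{L^2}^2\le(\sqrt{5\varepsilon}+\varepsilon)\sqrt E\,\|\nabla V\|_{L^2}\le(\sqrt5+1)\sqrt{3\varepsilon NM}\,\|h\|_{L^2}.
\]
As $(\sqrt5+1)\sqrt3<6$, this proves \eqref{step1}.

\medskip
\noindent\textbf{Step 2: A bending field.} We claim that
\begin{equation}\label{step2}
\frac15\le\sqrt{\varepsilon N}+\Big(\frac{8\sqrt N}{N-2}\,\frac{\varrho}{R}\Big)^{1/2}.
\end{equation}
Inequality \eqref{korn} extends to complex fields, with complex skew matrices $A$. For $t>0$ take $\varphi=e^{itx_1}$ and $u=\varphi x-\psi\nabla\varphi$. On $\Omega$ we have $\nabla\psi=x-h$. Thus $\nabla u=it\varphi G+\mathcal E$, where
\[
G=x\otimes a_1-a_1\otimes x,\qquad \mathcal E=\varphi\big(it\,a_1\otimes h+I+t^2\psi\,a_1\otimes a_1\big).
\]
Let $x'=(x_2,\dots,x_N)$. The first bound in \eqref{step1} gives $\int_\Omega|x'|^2\ge\frac58M$. Together with the Cauchy--Schwarz inequality it also gives $|\int_\Omega\varphi x'|^2\le\frac38M|\Omega|$. Therefore
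\[
\min_A\int_\Omega|\varphi G-A|^2=2\int_\Omega|x'|^2-\frac2{|\Omega|}\Big|\int_\Omega\varphi x'\Big|^2\ge\frac M2 .
\]
Since $G$ is skew, $e(u)=\mathcal E^s$, and \eqref{korn} yields $t\sqrt{M/2}\le(1+\sqrt5)\|\mathcal E\|_{L^2(\Omega)}$. Hence $t\sqrt M\le5\|\mathcal E\|_{L^2(\Omega)}$.

Let $\psi^*$ be the symmetric decreasing rearrangement of $|\psi|$. The Hardy and P\'olya--Szeg\H{o} inequalities give
\[
\int_\Omega\psi^2\le\varrho^2\int_{B_\varrho}\frac{(\psi^*)^2}{r^2}\le\frac{4\varrho^2}{(N-2)^2}\int_{\R^N}|\nabla\psi|^2\le\frac{4\varrho^2M}{(N-2)^2}.
\]
Estimating the three terms of $\mathcal E$ separately, we arrive at
\[
\frac15\le\sqrt{\varepsilon N}+\frac{\sqrt N}{tR}+\frac{2t\varrho}{N-2}.
\]
Minimizing in $t$ proves \eqref{step2}.

Since $\varrho\le2R$, the last term in \eqref{step2} is at most $1/10$ for all large $N$. For these $N$ we conclude that $\varepsilon\ge1/(100N)$.

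\medskip
\noindent\textbf{Step 3: The remaining dimensions.} It now suffices to show that $\K_N>4$ for each fixed $N$. Suppose instead that $K(\Omega_j)\to4$, where the domains $\Omega_j$ are centered and $|\Omega_j|=1$. By \eqref{step2} the moments $M_j=R_j^2$ are bounded. By \eqref{step1}, $h_j\to0$ in $L^2$.

Pass to a subsequence such that $\mathbf 1_{\Omega_j}\to\vartheta$ weakly$^*$ in $L^\infty$, and $\psi_j\to\psi$ weakly in $\dot H^1$ and strongly in $L^2_{loc}$. Then $0\le\vartheta\le1$, and the moment bound gives $\int\vartheta=1$. From \eqref{helm} we get $\nabla\psi=\vartheta x$, so $\psi$ and $\vartheta$ are radial. The function $\tau=\psi-r^2/2$ is locally absolutely continuous in $r>0$, and
\begin{equation}\label{tau}
\tau'(r)=(\vartheta(r)-1)\,r\le0 .
\end{equation}

We show that $\tau$ is constant $\vartheta\,dx$-almost everywhere. Let $\chi\in C_c^\infty(B_2)$ equal $1$ on $B$, and for $L>0$ put
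\[
\varphi_j=\chi(x/L)\arctan(\psi_j-r^2/2).
\]
Apply \eqref{korn} to $\varphi_jAx$ with a fixed skew matrix $A\ne0$. The gradient of this field is $\varphi_jA+Ax\otimes\nabla\varphi_j$, and $\nabla(\psi_j-r^2/2)=-h_j$ on $\Omega_j$. Hence
\[
\int_{\Omega_j}\varphi_j^2-\Big(\int_{\Omega_j}\varphi_j\Big)^2\le C\int_{\Omega_j}r^2|\nabla\varphi_j|^2\le CL^2\|h_j\|_{L^2}^2+C|\Omega_j\setminus B_L| .
\]
The last term is at most $CM_j/L^2$. Letting $j\to\infty$ and then $L\to\infty$, we see that $\arctan\tau$ has variance zero under $\vartheta\,dx$.

So $\vartheta$ vanishes almost everywhere outside one level set of $\tau$. By \eqref{tau}, that level set is an interval of radii, and $\vartheta=1$ almost everywhere on it. Thus $\vartheta=\mathbf 1_D$, where $D$ is a ball or a spherical shell.

Multiply the polynomial field of Lemma~\ref{lem-shell} by a cut-off function equal to $1$ near $\overline D$, and pass to the limit in Korn's inequality on $\Omega_j$. This gives \eqref{korn} on $D$ with $K=4$ for that field, a contradiction. Theorem~\ref{thm-lower} is proved. \qed

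\section{Domains with Korn constant close to four}\label{sec-upper}

The construction has two parts. We first show that a weight can be imitated by cavities, at a cost that decreases with the dimension. We then exhibit a suitable weight. A \emph{perforation} of $\Omega$ is a domain obtained by removing finitely many disjoint closed balls contained in $\Omega$.

\begin{proposition}\label{prop-transfer}
Let $\Omega$ be a smooth domain, $\theta$ a weight, and $k>\max\{4,K(\Omega,\theta)\}$. Then $\Omega$ has a perforation $\Omega'$ with
\[
K(\Omega')\le k\Big(\frac{\max\theta}{\min\theta}\Big)^{\frac6{N-2}}.
\]
\end{proposition}

\subsection{Proof of Proposition~\ref{prop-transfer}: From weights to cavities}

The proof is a rigorous version, for the indefinite density $W_k$, of the differential scheme in the theory of composites; see \cite{Milton}. The single-cavity computation is of the type introduced by Eshelby \cite{Eshelby}.

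In this subsection $k$ ranges over a compact interval $J\subset(4,\infty)$, and the positive constants $c,C$ depend only on $N$ and $J$. Define
\[
\beta=\frac{N(k-2)}{N(k-2)+2}\in\Big[\frac34,1\Big),\qquad P_k(F)=\beta W_k(F)+\frac{4k}{N-2}|F^s|^2 .
\]

\begin{lemma}\label{lem-hole}
Let $0\le s\le t\le1/2$. Let $v\in H^1(B;\R^N)$ solve \eqref{lame}, and let $w\in H^1(B\setminus\overline B_s;\R^N)$ vanish on $S$. Then
\begin{align*}
\int_{B\setminus B_s}W_k(\nabla v+\nabla w)\ge{}&\int_BW_k(\nabla v)-|B_s|\,P_k(\nabla v(0))\\
&-Ct^{N+1}\|\nabla v\|_{L^2}^2+ct\|\nabla w\|_{L^2}^2 .
\end{align*}
\end{lemma}

\begin{proof}
The case $s=0$ is immediate, so let $s>0$ and $F=\nabla v(0)$.

Split $\sigma_k(F)=\Sigma_1+\Sigma_2+\Sigma_3$ into its skew part, a multiple of the identity, and its symmetric traceless part. The fields $\Sigma_ix$ on $S$ are traces of exterior solutions from Lemma~\ref{lem-modes}: namely of $Z$ with $n=1-N$, of $\nabla H$ with $n=2-N$, and of $U_H$ with $n=-N$. The corresponding values of $-\Lambda$ are
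\begin{gather*}
\lambda_1=\frac{N(k-2)+2}2,\qquad\lambda_2=(k-1)(N-1),\\
\lambda_3=(k-1)\,\frac{(N^2-2)(k-4)+2(N-2)(N+1)}{2(N+1)(k-4)+6N+4}.
\end{gather*}
Note that $\lambda_1=1/(1-\beta)\ge N+1$ and $\lambda_2,\lambda_3\ge(k-1)(N-2)/3$.

After rescaling, we obtain a decaying solution $y$ of \eqref{lame} outside $B_s$ with $\sigma_k(\nabla y)\nu=-\sigma_k(F)\nu$ on $\partial B_s$, where $\nu=x/r$. Its energy is $Q_k(y)=|B_s|\sum_i|\Sigma_i|^2/\lambda_i$. We have $|\Sigma_1|^2=(k-1)|F^s|^2-W_k(F)$ and $|\Sigma_2|^2+|\Sigma_3|^2=(k-1)^2|F^s|^2$. It follows that
\begin{equation}\label{polar}
|B_s|W_k(F)+Q_k(y)\le|B_s|P_k(F).
\end{equation}

Extend $w$ by zero outside $B$. By Lemma~\ref{lem-ext} and \eqref{W}, the form $Q_k$ is nonnegative outside $B_s$, and $Q_k(w)\ge\frac{k-4}4\|\nabla w\|_{L^2}^2$. Integration by parts shows that the left side in the lemma equals
\[
\int_BW_k(\nabla v)-\int_{B_s}W_k(\nabla v)-2\int_{\partial B_s}\sigma_k(\nabla v)\nu\cdot w+Q_k(w).
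\]
Interior estimates give $|F|\le C\|\nabla v\|_{L^2}$, and $|\nabla v-F|\le Cs\|\nabla v\|_{L^2}$ on $\overline B_s$. The trace inequality and scaling give $\int_{\partial B_s}|w|\le Cs^{N/2}\|\nabla w\|_{L^2}$. So replacing $\nabla v$ by $F$ in the two middle terms produces an error of at most
\begin{equation}\label{err}
Cs^{N+1}\|\nabla v\|_{L^2}^2+Cs^{N/2+1}\|\nabla v\|_{L^2}\|\nabla w\|_{L^2}.
\end{equation}
Finally,
\[
2\int_{\partial B_s}\sigma_k(F)\nu\cdot w=2Q_k(y,w)\le(1+2t)Q_k(y)+(1-t)Q_k(w).
\]
Now use \eqref{polar} and $Q_k(y)\le Cs^N|F|^2$. By Young's inequality, \eqref{err} is at most $Ct^{N+1}\|\nabla v\|_{L^2}^2+\frac t2Q_k(w)$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem-step}
There is $\eta_0=\eta_0(N,J)>0$ with the following property. Let $\Omega$ be a smooth domain, $\theta$ a weight, $\phi\in C(\overline\Omega;[0,1])$, $k\in J$ and $0<\eta\le\eta_0$. If
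\[
K(\Omega,\theta e^{-\eta\phi})\le k':=ke^{-6\eta/(N-2)},
\]
then $K(\Omega',\theta)\le k$ for some perforation $\Omega'$ of $\Omega$.
\end{lemma}

\begin{proof}
Write $\|\cdot\|$ for the norm of $L^2(\theta\,dx)$. Let $X$ be the space of $v\in H^1(\Omega;\R^N)$ with $\int_\Omega v=0$ and $\int_\Omega\theta e^{-\eta\phi}\omega(v)=0$. Since $4/\beta\le16/3$, we have pointwise
\[
W_k(F)-\frac{\eta\phi}\beta P_k(F)\ge e^{-\eta\phi}W_{k'}(F)+\frac{2k\eta}{3(N-2)}|F^s|^2-C\eta^2|F|^2 .
\]
For $v\in X$ the hypothesis gives $\int\theta e^{-\eta\phi}W_{k'}(\nabla v)\ge0$, and in particular $\|\nabla v\|\le C\|e(v)\|$. So, for small $\eta_0$,
\begin{equation}\label{effective}
\int_\Omega\theta\Big[W_k(\nabla v)-\frac{\eta\phi}\beta P_k(\nabla v)\Big]\ge c\eta\|\nabla v\|^2,\qquad v\in X .
\end{equation}

For each $j$ choose finitely many balls $B^i$, with centers $x_i$ and radii $\delta_i\le1/j$, whose closures are disjoint and contained in $\Omega$, and such that $|\Omega\setminus\bigcup B^i|\le1/j$. Remove from each $B^i$ the concentric closed ball of radius $s_i\delta_i$, where $s_i^N=\eta\phi(x_i)/\beta$. Nothing is removed if $s_i=0$. Call the resulting domain $\Omega_j$, and note that $s_i\le t:=(2\eta)^{1/N}$.

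Suppose that $K(\Omega_j,\theta)>k$ for all $j$. Then there are fields $u_j$ such that
\[
\int_{\Omega_j}\theta\,W_k(\nabla u_j-A)<0\quad\text{for every skew }A .
\]
Let $v_j\in H^1(\Omega;\R^N)$ equal $u_j$ outside the balls $B^i$ and solve \eqref{lame} inside them. Set $w_j=u_j-v_j$ on $\Omega_j$. Infinitesimal rigid motions solve \eqref{lame}, so we may assume that $v_j\in X$. We normalize so that
\begin{equation}\label{normal}
\|\nabla v_j\|^2+\|\nabla w_j\|^2=1 .
\end{equation}

Let $F_j=\nabla v_j(x_i)$ on $B^i$, and $F_j=0$ elsewhere. Interior estimates show that $F_j$ is bounded in $L^2$. Apply Lemma~\ref{lem-hole} in each $B^i$, multiply by $\theta(x_i)$, and sum. By the uniform continuity of $\theta$ and $\phi$,
\begin{equation}\label{summed}
\int_\Omega\theta\Big[W_k(\nabla v_j)-\frac{\eta\phi}\beta P_k(F_j)\Big]-C\eta t\|\nabla v_j\|^2+ct\|\nabla w_j\|^2\le o(1).
\end{equation}

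Along a subsequence, $v_j\rightharpoonup v\in X$, $\|\nabla(v_j-v)\|\to d$ and $\|\nabla w_j\|\to d'$. Let $G_j$ equal the mean of $\nabla v$ on each $B^i$, and zero elsewhere. Then $G_j\to\nabla v$ in $L^2$. The interior estimate for the solution $v_j-G_jx$ in $B^i$ reads
\[
\int_{B^i}|F_j-G_j|^2\le C\int_{B^i}|\nabla v_j-G_j|^2 .
\]
Hence $\limsup\|F_j-\nabla v\|\le Cd$. Using this, Lemma~\ref{lem-garding} and \eqref{effective}, we pass to the limit in \eqref{summed}:
\[
c\eta\|\nabla v\|^2+cd^2+ct\,d'^2\le C\eta\big(d\|\nabla v\|+d^2\big)+C\eta t\big(\|\nabla v\|^2+d^2\big).
\]
If $\eta_0$ is small in terms of $N$ and $J$, this forces $\nabla v=0$ and $d=d'=0$, contrary to \eqref{normal}.
\end{proof}

To prove Proposition~\ref{prop-transfer}, we may assume that $\theta$ is not constant. Normalize it as $\theta=e^{-L\phi}$, where $0\le\phi\le1$ and $e^L=\max\theta/\min\theta$. Take $J=[k,ke^{6L/(N-2)}]$ and an integer $p$ with $\eta=L/p\le\eta_0$. Starting from $\Omega_0=\Omega$, Lemma~\ref{lem-step} produces successive perforations $\Omega_i$ with
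\[
K\big(\Omega_i,e^{-(p-i)\eta\phi}\big)\le ke^{6i\eta/(N-2)},\qquad 0\le i\le p .
\]
The iteration is legitimate because $\eta_0$ depends neither on the domain nor on the weight. Take $\Omega'=\Omega_p$. \qed

\subsection{Proof of Theorem~\ref{thm-upper}: A weighted shell}

We need a weight with Korn constant close to $4$ and with $\log(\max\theta/\min\theta)=o(N)$. It will come from the following inequality in one variable. Put $\rho(z)=e^{-2|z|}$ and
\[
q_\xi(f,g)=3f'^2+(g'+2\xi f)^2+3(\xi^2-1)(g^2-f^2).
\]

\begin{lemma}\label{lem-1d}
There is $\ell>0$ such that $\int_{-\ell}^\ell\rho\,q_\xi(f,g)\,dz\ge0$ for all $f,g\in H^1(-\ell,\ell)$ and all $\xi>0$ with $\xi^2\in\{2\}\cup[3,\infty)$.
\end{lemma}

\begin{proof}
We first prove, in three special cases, that
\begin{equation}\label{strict}
\int\rho\,q_\xi(f,g)\ge c_0\int\rho\,(f^2+g^2),
\end{equation}
where $c_0>0$ is independent of $\ell$ and $\xi$.

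\emph{Case 1: $f$ and $g$ vanish at $\pm\ell$.} We have
\[
q_\xi=3f'^2+g'^2+4\xi fg'+(\xi^2+3)f^2+3(\xi^2-1)g^2 .
\]
For $\gamma>0$ write $4\xi fg'=2(2-\gamma)\xi fg'+2\gamma\xi fg'$. Integrate the second part by parts, using $|\rho'|=2\rho$, and complete the squares in $f'$ and $g'$. This gives
\[
\int\rho\,q_\xi\ge\int\rho\,\big(b_1f^2-4\gamma\xi|fg|+b_2g^2\big),
\]
where $b_1=3+\xi^2-(2-\gamma)^2\xi^2$ and $b_2=3(\xi^2-1)-\gamma^2\xi^2/3$.

If $\xi^2\ge3$, take $\gamma=1$. The last form is then at least $3f^2-4|f||\xi g|+\frac53(\xi g)^2$. If $\xi^2=2$, take $\gamma=3/4$. The form is then $\frac{15}8f^2-3\sqrt2|fg|+\frac{21}8g^2$. Both forms are positive definite, so \eqref{strict} holds.

\emph{Case 2: $f$ and $g$ vanish for $z\le0$.} Put $\zeta=\sqrt{\xi^2-1}\ge1$ and $G=\zeta g/\xi$. Then
\begin{align*}
q_\xi&\ge3G^2+3f'^2+(G'+2\zeta f)^2+3\zeta^2(G^2-f^2)\\
&=3G^2+3\Big(f'-\zeta\frac{f+G}2\Big)^2+\Big(G'+\zeta\frac{f-3G}2\Big)^2+\frac{3\zeta}2\big((f+G)^2\big)' .
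\end{align*}
On $(0,\ell)$ we have $\rho'=-2\rho$, and the boundary term at $\ell$ is nonnegative. So $\int\rho\,q_\xi\ge3\int\rho\,(G^2+(f+G)^2)$. Since $G^2\ge g^2/2$, \eqref{strict} follows.

\emph{Case 3: $f$ and $g$ vanish for $z\ge0$.} Apply Case 2 to the pair $(-f(-z),g(-z))$.

Now choose $\chi_1,\chi_2,\chi_3$ adapted to the three cases, with $\sum\chi_i^2=1$ on $[-\ell,\ell]$ and $|\chi_i'|\le C/\ell$. We have the identity
\[
q_\xi(f,g)=\sum_iq_\xi(\chi_if,\chi_ig)-(3f^2+g^2)\sum_i\chi_i'^2 .
\]
The lemma follows from \eqref{strict} once $\ell$ is large.
\end{proof}

Fix this $\ell$. All constants below are absolute. For large $N$ let
\[
z=r-\sqrt N,\qquad \Omega=\{|z|<\ell\},\qquad \theta=r^{1-N}\rho(z),
\]
so that $\theta\,dx=\rho\,dz\,dS$. We claim that every $u\in H^1(\Omega;\R^N)$ satisfies, after subtraction of an infinitesimal rotation,
\begin{equation}\label{shell}
\int_\Omega\theta\,W_4(\nabla u)\ge-\frac C{\sqrt N}\int_\Omega\theta|\nabla u|^2 .
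\end{equation}

Write $u=\alpha\,x/r+v$, where $v(r,\cdot)$ is tangent to $S$. Let $D$ denote the covariant derivative on $S$. With respect to the radial and tangential directions,
\[
\nabla u=\begin{pmatrix}\partial_r\alpha&(\nabla_S\alpha-v)^T/r\\ \partial_rv&(Dv+\alpha I)/r\end{pmatrix}.
\]
Expand $u$ in vector spherical harmonics. Integration by parts on $S$, together with the identity
\[
\int_S\tr\big((Dv)^2\big)=\int_S\big((\dv_Sv)^2-m|v|^2\big),
\]
shows that both sides of \eqref{shell} split into sums over the modes listed below. For a mode of degree $n$ put $\lambda=n(n+m)$. The harmonics $Y$ and $Z$ are normalized in $L^2(S)$ and are extended as functions of $x/r$.

\emph{Toroidal modes.} For $u=g(r)Z$ with $n\ge1$,
\begin{align*}
\int_S|\nabla u|^2&=g'^2+\frac{\lambda g^2}{r^2},\\
\int_SW_4(\nabla u)&=\Big(g'-\frac{2g}r\Big)^2+\frac{(\lambda-2N)g^2}{r^2}.
\end{align*}
The second expression is nonnegative if $n\ge2$.

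If $n=1$, it equals $g'^2-g^2+O(N^{-1/2})(g'^2+g^2)$, and the first expression is comparable to $g'^2+g^2$. In this case the fields $rZ$ are the infinitesimal rotations, so we may arrange that $g=0$ at $z=0$. Then
\[
\int_0^\ell\rho\,(g'^2-g^2)=\int_0^\ell\rho\,(g'-g)^2+\rho g^2\big|_{z=\ell}\ge0,
\]
and similarly on $(-\ell,0)$. This gives \eqref{shell} for these modes.

\emph{The other modes.} If $n=0$, then $u$ is a gradient and $W_4(\nabla u)\ge0$. If $n\ge1$, let
\[
u=f(r)\,Y\frac xr+g(r)\,\frac{\nabla_SY}{\sqrt\lambda},\qquad p=\frac{\sqrt\lambda f-g}r .
\]
Since $\int_S|D\nabla_SY|^2=\lambda(\lambda-m)$, we find
\begin{align*}
\int_S|\nabla u|^2&=f'^2+g'^2+2p^2+\frac{\lambda-N+1}{r^2}(g^2-f^2),\\
\int_SW_4(\nabla u)&=3f'^2+(g'+2p)^2+3\,\frac{\lambda-N+1}{r^2}(g^2-f^2).
\end{align*}
For $n=1$ we have $\lambda=N-1$, so the second expression is nonnegative.

For $n\ge2$ put $\xi=\sqrt{\lambda/N}$, so that $\xi^2\in\{2\}\cup[3,\infty)$, and let $T=f'^2+g'^2+\xi^2(f^2+g^2)$. Up to errors $O(N^{-1/2})T$, which are uniform in $n$, the two expressions are
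\[
f'^2+g'^2+(\xi^2+1)f^2+(\xi^2-1)g^2\ \ge\ \frac T2\qquad\text{and}\qquad q_\xi(f,g).
\]
Lemma~\ref{lem-1d} now completes the proof of \eqref{shell}.

By \eqref{shell}, $K(\Omega,\theta)\le4/(1-CN^{-1/2})$ for large $N$. Furthermore,
\[
\log\frac{\max\theta}{\min\theta}\le(N-1)\log\frac{\sqrt N+\ell}{\sqrt N-\ell}+2\ell\le C\sqrt N .
\]
Proposition~\ref{prop-transfer} therefore gives a perforation $\Omega'$ with $K(\Omega')\le4+C/\sqrt N$. This domain is a ball with finitely many disjoint closed balls removed, so it is smooth and, since $N\ge3$, simply connected. In the finitely many remaining dimensions, take a ball and enlarge $C$. \qed

\section{Proof of Theorem~\ref{thm-extremal}: Existence of extremal fields}\label{sec-extremal}

Let $k=K(\Omega)$. By Theorem~\ref{thm-lower}, $k>4$. Let $(u_j)$ be a maximizing sequence with $\|e(u_j)\|_{L^2}=1$. After subtracting infinitesimal rigid motions, we may assume that $u_j$ and $\omega(u_j)$ have mean zero. Then $(u_j)$ is bounded in $H^1$ and $Q_k(u_j)\to0$.

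Along a subsequence $u_j\rightharpoonup u$. Since $\omega(u)$ has mean zero, $Q_k(u)\ge0$. Lemma~\ref{lem-garding} gives
\begin{align*}
Q_k(u_j)&=Q_k(u)+Q_k(u_j-u)+o(1)\\
&\ge Q_k(u)+\frac{k-4}4\|\nabla(u_j-u)\|_{L^2}^2-o(1).
\end{align*}
Hence $u_j\to u$ in $H^1$, $\|e(u)\|_{L^2}=1$ and $Q_k(u)=0$. This is equality in \eqref{korn}. \qed

\end{document}
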